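\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Property}[thm]{Property}

\begin{document}

\title[Exponential growth of the fractional Anderson polymer]{Anderson polymer in a fractional Brownian environment: a short proof of exponential growth for every Hurst parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let
$$
u(t):=\E^X\Bigl[e^{\int_0^t \dd B^{X(s)}_s}\Bigr]
$$
be the partition function of a continuous-time simple random walk $X$ on $\Z^d$ in a field of independent fractional Brownian motions of Hurst parameter $H\in(0,1)$. Kalbasi, Mountford and Viens proved that $\frac1t\log u(t)$ has a deterministic positive limit $\lambda$, almost surely and in $\mathcal L^1$, that $\lambda$ is finite for $H\le 1/2$, and that $\log u(t)=O(t\sqrt{\log t})$ for $H>1/2$.

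We give a short proof which treats all $H$ together. It also shows that $\lambda$ is finite for $H>1/2$, and that $\log u(t)=\lambda t+O(t^{\max\{H,1/2\}}\log t)$. The main point is that concentration and stationarity make $\E\log u(t)$ approximately additive, whatever the dependence between the past and the future of the environment.

We also recover their linear upper bound for the model on a circle.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X(\cdot)$ be a simple symmetric random walk on $\Z^d$ with jump rate $\kappa>0$ and $X(0)=0$, and write $\E^X$ for its expectation. The environment is a family $B=\{B^x_t\,;\,t\ge0\}_{x\in\Z^d}$ of independent fractional Brownian motions (fBm) of Hurst parameter $H\in(0,1)$, independent of the walk. We write $\E$ for the expectation over $B$. The energy of a path which occupies the site $x_i$ during $[t_i,t_{i+1})$, where $0=t_0<\dots<t_{N+1}=t$, is
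$$
S_t(X):=\int_0^t \dd B^{X(s)}_s=\sum_{i=0}^{N}\bigl(B^{x_i}_{t_{i+1}}-B^{x_i}_{t_i}\bigr)\,.
$$
The \textit{partition function} of the Anderson polymer and its mean logarithm are
$$
u(t):=\E^X\bigl[e^{S_t}\bigr]\qquad\text{and}\qquad U(t):=\E\log u(t)\,.
$$
Up to a time reversal, $u$ is the Feynman--Kac solution of the parabolic Anderson model driven by fractional noise \cite{KM}.

For $H=1/2$, the existence of the Lyapunov exponent $\lambda=\lim\frac1t\log u(t)$ goes back to \cite{CM,CMS}. Viens and Zhang \cite{VZ} studied a fractional environment on a circle. The lattice model with general $H$ was treated by Kalbasi, Mountford and Viens \cite{KMV}. Their main theorem states that the limit exists almost surely and in $\mathcal L^1$, that it is deterministic and strictly positive, and that it is finite for $H\le1/2$. For $H>1/2$ it allows $\lambda=+\infty$, and states that $\limsup \log u(t)/(t\sqrt{\log t})$ is finite and deterministic. Their proof separates the past of the noise from its future through the Volterra representation of fBm, and bounds the remaining memory by estimates on the kernel. It also involves a truncation of the number of jumps, Malliavin calculus, an enumeration of excursions, and separate upper bounds in the two ranges of $H$. We know of no other proof.

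For stationary ergodic potentials which are functions rather than distributions, G\"artner, den Hollander and Maillard \cite{GHM} obtained the exponent of the walk pinned at the origin from superadditivity, taking a linear upper bound as a hypothesis. Erhard, den Hollander and Maillard \cite{EHM} proved finiteness for such potentials under mixing conditions, by a multiscale analysis.

Throughout the paper we set $\gamma:=\max\{H,1/2\}<1$. Our main result is the following.

\begin{thm}\label{main}
For every $d\ge1$, $\kappa>0$ and $H\in(0,1)$ there are deterministic constants $\lambda,C\in(0,\infty)$ such that:\\
\textbf{I. } As $t\to\infty$ through the reals, $\frac1t\log u(t)\to\lambda$ almost surely and in $\mathcal L^1$.\\
\textbf{II. } We have $\E|\log u(t)-\lambda t|\le Ct^\gamma\log t$ for $t\ge2$, and almost surely $|\log u(t)-\lambda t|\le Ct^\gamma\log t$ for all large $t$.
\end{thm}

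Part I contains the main theorem of \cite{KMV}. In particular it shows that their $\limsup$ equals zero. The finiteness of $\lambda$ for $H>1/2$ and the rate in Part II appear to be new.

The proof makes no attempt to separate the past from the future. The ratio $u(t+s)/u(t)$ is an average, over the position $x$ of the polymer at time $t$, of partition functions each distributed as $u(s)$. The weights of this average are correlated with its terms. However, only polynomially many sites $x$ matter, and by concentration \emph{all} the corresponding terms have logarithm within $O(s^\gamma\log t)$ of $U(s)$. The weights are therefore irrelevant, and
$$
U(t+s)=U(t)+U(s)+O(s^\gamma\log t)\qquad(2\le s\le t)\,.
$$
Since this estimate is two-sided, it gives the existence and the finiteness of $\lambda$ together.

The individual tools are known. Concentration combined with a union bound over endpoints is a familiar device for polymers in independent environments, where it gives rates of convergence; see for example \cite{CH,LW}. Concentration is also what leads from $U$ to $\log u$ in \cite{RT,KMV}. We obtain it by the rotation argument of Maurey and Pisier \cite{Pisier}. Lemma \ref{variance} is a variant of the variance bounds in \cite{KMV}, and the dyadic limit in Section \ref{Additivity} is the method of Hyers \cite{Hyers}. Our proof that $\lambda>0$ is the argument of \cite[Section 2.2]{GHM}, which carries over to fractional noise.

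The second theorem of \cite{KMV} concerns the circle, and it has a short proof as well. Let $\{B^x_t\,;\,t\geq 0\}_{x\in\R}$ be a centered Gaussian field, continuous in $t$, with $\E(B^x_tB^y_s)=R_H(t,s)Q(x,y)$. Here $R_H$ is the fBm covariance, and $Q$ is positive semi-definite and $2\pi$-periodic in each variable. Let $u_c(t)$ be the partition function of the walk on $\Z$ in this field.

\begin{thm}[\cite{KMV}]\label{circle}
Let $H\in(0,1)$, and assume that for some $C_Q,\alpha>0$,
$$
\bigl|Q(x,y)-\tfrac12Q(x,x)-\tfrac12Q(y,y)\bigr|\le C_Q|x-y|^\alpha\qquad(x,y\in\R)\,.
$$
Then for some deterministic $\lambda_c\in(0,\infty)$, almost surely $u_c(t)\le e^{\lambda_ct}$ for all large $t$.
\end{thm}

The paper proceeds as follows.

Section \ref{Preliminaries} fixes the notation and recalls the Gaussian facts that we need.

Section \ref{Jumps} bounds the number of jumps under the polymer measure and deduces that $\log u(t)$ is concentrated.

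Section \ref{Additivity} proves that $U$ is approximately additive, so that $U(n)/n$ has a finite limit $\lambda$.

Section \ref{Quenched} passes to $\log u(t)$ and to real times, and Section \ref{Lower} shows that $\lambda>0$. This completes the proof of Theorem \ref{main}.

Section \ref{Compact} proves Theorem \ref{circle}.

\section{Preliminaries}\label{Preliminaries}

The letter $C$ denotes a finite constant which may change from line to line and depends only on $d$, $\kappa$ and $H$ (and on $Q$ in Section \ref{Compact}). We write $|x|$ for the $\ell^1$ norm and $N_t$ for the number of jumps of $X$ in $[0,t]$. Thus $|X(t)|\le N_t$ and $\E^Xe^{aN_t}=e^{\kappa t(e^a-1)}$.

\subsection{Fractional Brownian Motion}
An fBm is a continuous centered Gaussian process with covariance $R_H(t,s)=\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$. We use two consequences of this formula.

\begin{Property}\label{sign}
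The covariance of the increments over two non-overlapping intervals $I,J$ is $H(2H-1)\int_I\int_J|r-s|^{2H-2}\,\dd r\,\dd s$. It therefore has the sign of $2H-1$.
\end{Property}

\begin{Property}\label{stationarity}
For each $t\ge0$ and $x\in\Z^d$, the shifted environment
$$
\theta_{t,x}B:=\{B^{x+y}_{t+s}-B^{x+y}_t\,;\,s\ge0\}_{y\in\Z^d}
$$
has the law of $B$. So if $F$ is a function of the environment, $F^{t,x}:=F(\theta_{t,x}B)$ has the law of $F$.
\end{Property}

We state the next lemma for a general spatial covariance, so that it also applies on the circle. On the lattice $q_0=1$.

\begin{lem}\label{variance}
Let $A$ be a centered Gaussian field with $\E(A^x_tA^y_s)=R_H(t,s)q(x,y)$ and $|q|\le q_0$. If a fixed path $X$ has at most $N$ jumps in an interval $I$ of length $\ell$, then
$$
\var\int_I\dd A^{X(s)}_s\le 2q_0\,(N+1)^{\max\{1-2H,\,0\}}\,\ell^{2H}\,.
$$
\end{lem}
\begin{proof}
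The jumps cut $I$ into at most $N+1$ intervals, of lengths $\ell_i$. Let $(c_{ij})$ be the covariance matrix of the increments of one fBm over these intervals. The variance is at most $q_0\sum_{i,j}|c_{ij}|$, and $\sum_{i,j}c_{ij}=\ell^{2H}$. If $H\ge1/2$, all the $c_{ij}$ are non-negative and we are done. If $H<1/2$, Property \ref{sign} and concavity give
$$
\sum_{i,j}|c_{ij}|=2\sum_i\ell_i^{2H}-\ell^{2H}\le2(N+1)^{1-2H}\ell^{2H}\,,
$$
as required.
\end{proof}

Let $V_t(X):=\var S_t(X)$. For $H\le1/2$ we have $(N+1)^{1-2H}t^{2H}\le\max\{N+1,t\}$. Hence for every $H$,
\begin{equation}\label{V}
V_t\le2(t^{2\gamma}+N_t)\qquad(t\ge1)\,.
\end{equation}
From now on the two ranges of $H$ need not be distinguished. The lemma also gives
\begin{equation}\label{integrable}
\E\,\E^Xe^{a|S_t|}\le2\,\E^Xe^{a^2V_t/2}<\infty\qquad(a,t\ge0)\,.
\end{equation}

\subsection{The Polymer Measure}
We denote the expectation under the polymer measure by
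$$
\langle f\rangle_t:=\frac1{u(t)}\,\E^X\bigl[f(X)\,e^{S_t}\bigr]\,.
$$
The Markov property of the walk at time $t$ reads
\begin{equation}\label{Markov}
u(t+s)=u(t)\,\bigl\langle u^{t,X(t)}(s)\bigr\rangle_t\,.
\end{equation}
For the expectation $\langle\cdot\rangle$ under any probability measure, Jensen's inequality gives $1/\langle e^f\rangle\le\langle e^{-f}\rangle$, and hence
\begin{equation}\label{abs}
\bigl|\log\langle e^f\rangle\bigr|\le\log\langle e^{|f|}\rangle\,.
\end{equation}
In particular, $\log u(t)$ is integrable by \eqref{integrable}.

\subsection{Gaussian Suprema}
The following classical inequalities \cite[Theorems 1.3.3 and 2.1.1]{AT} enter Theorem \ref{main} only in the passage from integer to real times.

\begin{thm}[\bfseries Dudley, Borell]
Let $\{G_a\}_{a\in T}$ be a centered Gaussian process on a countable set, and let $\mathcal N(\varepsilon)$ be the least number of $\varepsilon$-balls for the pseudo-metric $\|G_a-G_b\|_{\mathcal L^2}$ needed to cover $T$. Then, with a universal constant $K$,
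$$
m:=\E\sup_TG\le K\int_0^\infty\sqrt{\log\mathcal N(\varepsilon)}\,\dd\varepsilon\,.
$$
If $m<\infty$ and $\sigma^2:=\sup_T\E G_a^2$, then $\mathbb P(\sup_TG>m+r)\le e^{-r^2/(2\sigma^2)}$ for $r>0$.
\end{thm}

Suppose that $T$ lies in $[0,1]$ or in $[0,2\pi]\times[0,1]$, that $G$ vanishes at some point of $T$, and that $\E(G_a-G_b)^2\le L|a-b|^\eta$ with $\eta>0$. Then $m$ and $\sigma$ are at most $C_\eta\sqrt L$. Integrating the tail bound for $G$ and for $-G$ yields
\begin{equation}\label{sup}
\E\exp\bigl(\sup_T|G|\bigr)\le e^{C_\eta(1+L)}\,.
\end{equation}
Our processes are continuous in time, so their suprema can be taken over rational times.

\section{The Number of Jumps and Concentration}\label{Jumps}

Here we show that the fluctuations of $\log u(t)$ are of order at most $t^\gamma$.

\begin{prop}\label{concentration}
For every $t\ge1$,
$$
\E\exp\Bigl(\frac{|\log u(t)-U(t)|}{2t^\gamma}\Bigr)\le C\,.
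$$
\end{prop}

In view of \eqref{V}, we first need a bound on the number of jumps of the polymer.

\begin{lem}\label{jumps}
For every $t\ge1$ we have $\E\bigl\langle\exp(t^{-2\gamma}N_t)\bigr\rangle_t\le C$.
\end{lem}
\begin{proof}
Let $Y$ be an independent copy of the walk. We have $1/u(t)\le\E^Ye^{-S_t(Y)}$, and the variance of $S_t(X)-S_t(Y)$ is at most $2V_t(X)+2V_t(Y)$. So by \eqref{V},
$$
\begin{aligned}
\E\langle e^{N_t}\rangle_t
&\le\E^X\E^Y\E\,e^{N_t(X)+S_t(X)-S_t(Y)}
\le\E^X\E^Ye^{N_t(X)+V_t(X)+V_t(Y)}\\
&\le e^{4t^{2\gamma}}\,\E^Xe^{3N_t}\,\E^Xe^{2N_t}\le e^{Ct^{2\gamma}}\,.
\end{aligned}
$$
Raise both sides to the power $t^{-2\gamma}\le1$ and apply Jensen's inequality to $\E\langle\cdot\rangle_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{concentration}]
Let $B'$ be an independent copy of the environment, and let $S$ and $S'$ be the energies of $X$ up to time $t$ in $B$ and $B'$. For $0\le\varphi\le\pi/2$ set
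$$
S^\varphi:=S\cos\varphi+S'\sin\varphi\,,\qquad \dot S^\varphi:=-S\sin\varphi+S'\cos\varphi\,.
$$
These are the energies in the environments $B\cos\varphi+B'\sin\varphi$ and $-B\sin\varphi+B'\cos\varphi$, which for fixed $\varphi$ are again two independent copies of $B$. Let $\langle\cdot\rangle^\varphi$ be the polymer measure of the first one, and let $F(\varphi):=\log\E^Xe^{S^\varphi}$. By \eqref{integrable}, $\E^Xe^{2|S|+2|S'|}$ is almost surely finite. We may therefore differentiate under $\E^X$, and $F'(\varphi)=\langle\dot S^\varphi\rangle^\varphi$. For real $a$, Jensen's inequality gives
$$
e^{a(F(\pi/2)-F(0))}\le\frac2\pi\int_0^{\pi/2}\bigl\langle e^{\frac\pi2a\dot S^\varphi}\bigr\rangle^\varphi\,\dd\varphi\,.
$$
Now take expectations. On the left, $F(0)$ and $F(\pi/2)$ are independent copies of $\log u(t)$, and we apply Jensen's inequality in $F(0)$. On the right, we first integrate over the second rotated environment, on which $\langle\cdot\rangle^\varphi$ does not depend. We obtain
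$$
\E\,e^{a(\log u(t)-U(t))}\le\E\bigl\langle e^{\pi^2a^2V_t/8}\bigr\rangle_t\,.
$$
For $a=\pm1/(2t^\gamma)$, \eqref{V} shows that $\pi^2a^2V_t/8\le1+t^{-2\gamma}N_t$. Lemma \ref{jumps} then bounds the right-hand side by a constant, and we add the two inequalities.
\end{proof}

\section{Approximate Additivity and Upper Bound}\label{Additivity}

This section contains the central step, which produces $\lambda$ and shows that it is finite.

\begin{thm}\label{mean}
There is a real number $\lambda$ such that $|U(n)-\lambda n|\le Cn^\gamma\log(2n)$ for every integer $n\ge1$.
\end{thm}

The next lemma is a union bound over the endpoint of the polymer. The variables $D_x$ may depend in any way on each other and on the polymer measure.

\begin{lem}\label{endpoint}
Let $t\ge1$ and $1\le\sigma\le2t$. Let $\{D_x\}_{x\in\Z^d}$ be functions of the environment with $\E\,e^{|D_x|/\sigma}\le K$ for every $x$. Then
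$$
\Gamma:=\log\bigl\langle e^{|D_{X(t)}|}\bigr\rangle_t\qquad\text{satisfies}\qquad\E\,e^{\Gamma/(2\sigma)}\le CKt^{3d}\,.
$$
\end{lem}
\begin{proof}
Since $|X(t)|\le N_t$, we have $\Gamma\le M+J$, where
$$
M:=\sup_{x\in\Z^d}\bigl(|D_x|-t^{-2}|x|\bigr)\,,\qquad J:=\log\bigl\langle\exp(t^{-2}N_t)\bigr\rangle_t\ge0\,.
$$
Bounding the supremum by a sum, we get
$$
\E\,e^{M/\sigma}\le K\sum_{x\in\Z^d}e^{-|x|/(2t^3)}\le K(1+4t^3)^d\,.
$$
By Lemma \ref{jumps}, $\E\,e^{J/\sigma}\le\E\,e^J\le C$. The claim follows, because $K\ge1$ and $e^{\Gamma/(2\sigma)}\le e^{M/\sigma}+e^{J/\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]\hfill\break
\textbf{Step 1: } Let $n\ge m\ge1$ and $D_x:=\log u^{n,x}(m)-U(m)$. By \eqref{Markov},
$$
\log u(n+m)-\log u(n)-U(m)=\log\bigl\langle e^{D_{X(n)}}\bigr\rangle_n\,.
$$
By Property \ref{stationarity} and Proposition \ref{concentration}, Lemma \ref{endpoint} applies with $t=n$, $\sigma=2m^\gamma$ and $K=C$. By \eqref{abs}, the right-hand side above is at most $\Gamma$ in absolute value. Since $\E\Gamma\le2\sigma\log\E\,e^{\Gamma/(2\sigma)}$, we conclude that
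\begin{equation}\label{additive}
|U(n+m)-U(n)-U(m)|\le Cm^\gamma\log(2n)\,.
\end{equation}
\textbf{Step 2: } Applying \eqref{additive} with both arguments equal to $2^kn$ gives
$$
\Bigl|\frac{U(2^{k+1}n)}{2^{k+1}}-\frac{U(2^kn)}{2^k}\Bigr|\le C\,(k+1)\,2^{-k(1-\gamma)}\,n^\gamma\log(2n)\,.
$$
As $\gamma<1$, this is summable over $k\ge0$. So $\Lambda(n):=\lim_k2^{-k}U(2^kn)$ exists in $\R$, and $|\Lambda(n)-U(n)|\le Cn^\gamma\log(2n)$. Next apply \eqref{additive} to $2^kn$ and $2^km$, divide by $2^k$, and let $k\to\infty$. This gives $\Lambda(n+m)=\Lambda(n)+\Lambda(m)$. Hence $\Lambda(n)=\lambda n$ with $\lambda:=\Lambda(1)$.
\end{proof}

\section{Quenched Limits}\label{Quenched}

A second application of Lemma \ref{endpoint} controls $\log u$ between consecutive integers. This yields all of Theorem \ref{main} except the positivity of $\lambda$.

\begin{prop}\label{quenched}
Both bounds in Part II of Theorem \ref{main} hold with the number $\lambda$ of Theorem \ref{mean}. In particular, $\frac1t\log u(t)\to\lambda$ almost surely and in $\mathcal L^1$.
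\end{prop}
\begin{proof}\hfill\break
\textbf{Step 1: } Define
$$
W:=\E^X\exp\bigl(\sup_{0\le s\le1}|S_s|\bigr)\,.
$$
For a fixed path and $r,s\in[0,1]$, Lemma \ref{variance} gives $\E(S_s-S_r)^2\le2(N_1+1)|s-r|^{2H}$. So \eqref{sup} shows that $\E W\le\E^Xe^{C(N_1+1)}<\infty$. By \eqref{abs}, we have $|\log u(s)|\le\log W$ for all $s\in[0,1]$. Using this in the shifted environments, together with \eqref{Markov} and \eqref{abs}, we get
$$
|\log u(n+s)-\log u(n)|\le\Gamma_n:=\log\bigl\langle W^{n,X(n)}\bigr\rangle_n\qquad\text{for all }s\in[0,1]\,.
$$
Lemma \ref{endpoint} with $D_x=\log W^{n,x}$ and $\sigma=1$ gives $\E\,e^{\Gamma_n/2}\le Cn^{3d}$ for $n\ge1$.

\noindent\textbf{Step 2: } For all $t\in[n,n+1]$ we have
$$
|\log u(t)-\lambda t|\le\Delta_n:=\Gamma_n+|\log u(n)-U(n)|+|U(n)-\lambda n|+|\lambda|\,.
$$
By Step 1, Proposition \ref{concentration}, Theorem \ref{mean} and the Cauchy--Schwarz inequality, there is a constant $p$ such that
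$$
\E\exp\Bigl(\frac{\Delta_n}{4n^\gamma}\Bigr)\le(2n)^p\qquad(n\ge1)\,.
$$
Jensen's inequality gives $\E\Delta_n\le4p\,n^\gamma\log(2n)$, which is the $\mathcal L^1$ bound. Markov's inequality gives
$$
\mathbb P\bigl(\Delta_n>4(p+2)\,n^\gamma\log(2n)\bigr)\le(2n)^{-2}\,,
$$
and the almost sure bound follows from the Borel--Cantelli lemma.
\end{proof}

\section{Lower Bound}\label{Lower}

To finish the proof of Theorem \ref{main} we follow \cite[Section 2.2]{GHM} and condition the walk on its positions at integer times.

\begin{thm}\label{positive}
The number $\lambda=\lim_nU(n)/n$ is strictly positive.
\end{thm}
\begin{proof}
Let $Z(y):=\E^X[e^{S_1}\mid X(1)=y]$. By \eqref{integrable} and \eqref{abs}, $\log Z(X(1))$ is integrable under $\E\,\E^X$. Given $X(1),\dots,X(n)$, the pieces of the walk over the unit intervals are independent bridges, so
$$
u(n)=\E^X\prod_{k=0}^{n-1}Z^{k,X(k)}\bigl(X(k+1)-X(k)\bigr)\,.
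$$
Take logarithms, apply Jensen's inequality to $\E^X$, and integrate over the environment with the path fixed. By Property \ref{stationarity}, the $n$ factors contribute equally. Dividing by $n$ and letting $n\to\infty$, we get
$$
\lambda\ge\sum_{y\in\Z^d}\mathrm P^X\bigl(X(1)=y\bigr)\;\E\log Z(y)\,.
$$
A second use of Jensen's inequality gives
\begin{equation}\label{Jensen}
\log Z(y)\ge\E^X[S_1\mid X(1)=y]\,,
\end{equation}
and the right-hand side has mean zero under $\E$. So it is enough to show that \eqref{Jensen} is almost surely strict for $y=0$. Equivalently, we must show that for almost every environment, $S_1$ is not constant under $\mathrm P^X(\,\cdot\mid X(1)=0)$.

With positive conditional probability the walk does not jump, and then $S_1=B^0_1$. With positive conditional probability it jumps exactly twice, to a neighbor $z$ at a time $t_1$ and back at a time $t_2$. In that case
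$$
S_1-B^0_1=(B^z_{t_2}-B^z_{t_1})-(B^0_{t_2}-B^0_{t_1})\,.
$$
For each such path this is a Gaussian variable of variance $2(t_2-t_1)^{2H}>0$. By Fubini's theorem, for almost every environment it is non-zero for almost every such path. Hence $S_1$ is not constant.
\end{proof}

\section{Compact-Space Setup}\label{Compact}

In this last section $B$ is the field of Theorem \ref{circle}. Its law need not be invariant under spatial shifts, but it is invariant under the time shifts $\theta_{k,0}$. Compactness allows us to maximize over all starting points at each integer time.

\begin{proof}[Proof of Theorem \ref{circle}]
Let $\bar x\in[0,2\pi)$ be the residue of $x\in\Z$ modulo $2\pi$. The H\"older condition and periodicity give
$$
\E\bigl(B^{x+z}_1-B^{y+z}_1\bigr)^2\le2C_Q|\bar x-\bar y|^\alpha\qquad(x,y,z\in\Z)\,.
$$
In particular $\{B^x_1\}_{x\in\Z}$ is bounded in $\mathcal L^2$, so $Q$ is bounded on $\Z\times\Z$. Fix a path $X$ and set
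$$
G(x,s):=\int_0^s\dd B^{x+X(r)}_r\qquad(x\in\Z,\ 0\le s\le1)\,.
$$
Apply Lemma \ref{variance} to the fields $A^z=B^{x+z}$ and $A^z=B^{x+z}-B^{y+z}$. For the second one we may take $q_0=2C_Q|\bar x-\bar y|^\alpha$, by the Cauchy--Schwarz inequality. This gives
$$
\E\bigl(G(x,s)-G(y,r)\bigr)^2\le C(N_1+1)\bigl(|s-r|^{2H}+|\bar x-\bar y|^\alpha\bigr)\,.
$$
Index $G$ by $(\bar x,s)$ and use \eqref{sup} with $\eta=\min\{\alpha,2H\}$. Then
$$
W_c:=\E^X\exp\bigl(\sup_{x,s}|G(x,s)|\bigr)\ge1
$$
satisfies $\E W_c\le\E^Xe^{C(N_1+1)}<\infty$. By \eqref{Markov}, we have $u_c(k+s)\le u_c(k)\,W_c^{k,0}$ for $0\le s\le1$. Therefore
$$
\log u_c(t)\le\sum_{k=0}^{\lfloor t\rfloor}\log W_c^{k,0}\,.
$$

By Property \ref{sign}, the covariance between a fixed coordinate of $B$ and a fixed coordinate of $\theta_{k,0}B$ is $O(k^{2H-2})$, which tends to zero. Since the field is Gaussian, finite sets of coordinates of $B$ and of $\theta_{k,0}B$ are asymptotically independent. So the shift $\theta_{1,0}$ is mixing, and hence ergodic. Birkhoff's theorem now gives $\limsup_t\frac1t\log u_c(t)\le\E\log W_c<\infty$ almost surely, and we may take $\lambda_c:=1+\E\log W_c$.
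\end{proof}

\end{document}
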